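\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\step}[1]{\medskip\noindent\textbullet\ \textsf{#1.}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{notations}{Notations}
\newtheorem*{remark*}{Remark}

\begin{document}

\title[Entropy and approximability]{Sharp relations between volume growth entropy and approximability in Hilbert geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 53C60, Secondary 52A27, 52B05}

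\begin{abstract}
We find all the values that the lower volume growth entropy and the vertex approximability of a four-dimensional convex body can take together, and likewise for the vertex and facet approximabilities. The answer comes from a new inequality, which holds in every dimension $n \geq 4$ and is optimal when $n$ is even.
\end{abstract}

\maketitle

\section{Introduction}

Let $K \subset \RR^n$ be a convex body with $0$ in its interior. Suppose that the line through two interior points $x \neq y$ meets $\partial K$ at $a$ and $b$, with $a,x,y,b$ in this order. The \emph{Hilbert distance} between $x$ and $y$ is
$$
d_K(x,y) := \frac12 \ln \frac{|y-a|\,|x-b|}{|x-a|\,|y-b|}.
$$
We write $B_K(x,R)$ for the balls of this metric and $\mu_K$ for its Busemann measure, that is, its $n$-dimensional Hausdorff measure. The (lower) \emph{volume growth entropy} of $K$ is
$$
h(K) := \liminf_{R \to +\infty} \frac1R \ln \mu_K(B_K(0,R)).
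$$
One cannot write a limit here. Colbois and Verovic \cite{CV} showed this with an infinite polygon whose vertices come in clusters at very distant scales.

\medskip

Entropy is related to approximation by polytopes. Let $V_K(\eps)$, $F_K(\eps)$ and $\Phi_K(\eps)$ be the least numbers of vertices, of facets and of maximal flags of a polytope within Hausdorff distance $\eps$ of $K$. Put
$$
v(K) := \liminf_{R \to +\infty} \frac{\ln V_K(e^{-2R})}{R}, \qquad
f(K) := \liminf_{R \to +\infty} \frac{\ln F_K(e^{-2R})}{R}.
$$
Thus $v(K)$ is twice the \emph{approximability} of Schneider and Wieacker \cite{SW}, and $f(K)$ is its analogue for facets.

Vernicos \cite{Ver} proved that $v \leq h$, with equality in dimensions two and three. Vernicos and Walsh \cite{VW} proved that in every dimension $h$ is given by the same formula with flags, and they left open which relations hold between these quantities. In dimension four, the results just quoted, the upper bound theorem \cite{McM} and the bound $h \leq n-1$ of \cite{Tho,VW} give
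$$
v \ \leq \ h \ \leq \ \min\{2v,\,3\}.
$$
The convex hull of two circles in orthogonal planes suggests that $h$ can exceed $v$. The problem is to know by how much, and we solve it in this first undecided dimension.

\begin{maintheorem}
Let $K$ range over the convex bodies of $\RR^4$.
\begin{enumerate}
\item The pairs $(v(K),h(K))$ are exactly the solutions of
$$
v \ \leq \ h \ \leq \ \min\Big\{ 2v,\ \frac{v+3}{2} \Big\},
$$
that is, the points of the closed triangle with vertices $(0,0)$, $(1,2)$, $(3,3)$. The same is true of the pairs $(f(K),h(K))$.
\item The pairs $(v(K),f(K))$ are exactly the points of the closed quadrilateral with vertices $(0,0)$, $(1,2)$, $(3,3)$, $(2,1)$.
\end{enumerate}
\end{maintheorem}

The new side of the triangle is a case of the inequality
$$
n-1-v(K) \ \leq \ \frac n2 \,\big(n-1-h(K)\big),
$$
which we prove for all $n \geq 4$ in the third section. In particular, a body has maximal entropy \emph{only if} it has maximal approximability.

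The examples are built in the fourth section, following the idea of \cite{CV}. We use clusters of vertices whose scales are so far apart that, at the scale of one cluster, the earlier ones have negligible complexity and the later ones cannot be seen. Each cluster looks in turn like a sphere, like an array of joins of two spheres, like a polytope, and like an array of spheres. It needs many facets at \emph{every} scale of its range, but at one chosen scale it needs few vertices. These examples also show that the factor $n/2$ is optimal for every even $n$. For $n \geq 5$ we do not determine the whole range of $(v,h)$.

\medskip

Three other ideas are borrowed. Arrays of skew pairs of segments were used by Erickson \cite{Eri} to produce large Delaunay triangulations. Counting caps around boundary segments goes back to Ewald, Larman and Rogers \cite{ELR}. Counting some caps in the body and others in its polar is a method of Arya, Arya, da Fonseca and Mount \cite{AAFM}. More on Hilbert geometry and approximation can be found in \cite{AM,ArM,BBV}.

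\section{Preliminaries}

We collect the known facts that we need, and then prove two covering lemmas.

\begin{notations}
We write $a \lesssim b$ for $a \leq cb$, and $a \approx b$ for $a \lesssim b \lesssim a$. The constant $c$ depends only on the dimension and on the fixed parameters of the statement at hand.

Let $C \subset \RR^{n+1}$ be the closed cone over a convex body, and $C^*$ its dual cone. For vectors, $x \leq y$ means $y-x \in C$, and $\lesssim$, $\approx$ refer to this order. An interior point $x$ defines the norm
$$
\norm{w}_x := \min\{ t \geq 0 \mid -tx \leq w \leq tx \}.
$$
The Hilbert distance between interior rays is $\frac12 \ln(\norm{x}_y \norm{y}_x)$. Hence two rays are at bounded distance exactly when they have representatives $x \approx y$. The same notation is used in $C^*$. Finally, $\cov(X)$ is the least number of Hilbert balls of radius $1$ that cover the rays through a set $X$.
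\end{notations}

The first point below is \cite[Theorem~1 and Corollary~3]{VW}. The second is the upper bound theorem for flags \cite{McM,BE}.

\begin{proposition} \label{prop:flags}
\begin{enumerate}
\item We have $h(K) = \liminf_{R \to +\infty} \frac1R \ln \Phi_K(e^{-2R}) \leq n-1$.
\item An $n$-polytope with $N$ vertices has $\lesssim N^{\lfloor n/2 \rfloor}$ maximal flags.
\end{enumerate}
\end{proposition}

Polarity is bi-Lipschitz near $K$ for the Hausdorff distance. It exchanges vertices and facets, and preserves the number of flags. Therefore
\begin{equation} \label{equ:basic}
f(K) = v(K^\circ), \qquad h(K) = h(K^\circ), \qquad v(K) \leq h(K) \leq \lfloor n/2 \rfloor\, v(K).
\end{equation}

\begin{proposition} \label{prop:growth}
Let $K \subset K'$ be convex bodies in $\RR^n$, with $n \geq 2$.
\begin{enumerate}
\item We have $\mu_{K'} \leq \mu_K$ on the interior of $K$.
\item Balls of radius $1/2$ or $1$ in $K$ have measure $\approx 1$.
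\item Balls of radius $R$ in $K$ have measure $\lesssim e^{(n-1)R}$.
\end{enumerate}
\end{proposition}

Points 1 and 2 are in \cite{CVV} and \cite{CVe}. Point 3 is what Tholozan's argument gives \cite{Tho}: the Hilbert ball lies in a ball of radius $R+1$ for the Blaschke metric, whose Ricci curvature is at least $-(n-1)$ and whose volume is uniformly comparable to $\mu_K$ by \cite{BH}.

It follows that a $1$-separated subset of a ball of radius $R$ has $\lesssim e^{(n-1)R}$ points. In particular, replacing a set by a bounded neighbourhood multiplies $\cov$ by a bounded factor.

\medskip

The last ingredient is Vinberg's duality \cite{Vin}.

\begin{proposition} \label{prop:dual}
For each interior point $x$ of $C$ there is a unique interior point $x^*$ of $C^*$ such that $x$ is the centroid of $C \cap \{x^* = 1\}$. The map $x \mapsto x^*$ is a bijection between the interiors of $C$ and $C^*$.
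\end{proposition}

An $n$-dimensional body $S$ with centroid $x$ satisfies $x-S \subset n(S-x)$. This gives the first of the inequalities
\begin{equation} \label{equ:centroid}
w \leq (n+1)\,x^*(w)\,x \quad (w \in C), \qquad
\varphi \leq (n+1)\,\varphi(x)\,x^* \quad (\varphi \in C^*),
\end{equation}
and the second follows by applying $\varphi$ to the first. So $x \leq ty$ implies $y^* \leq (n+1)t\,x^*$, and $y^* \leq t x^*$ implies $x \leq (n+1)t\,y$. In particular, duality changes Hilbert distances by at most $\ln(n+1)$.

\medskip

In the two lemmas, $n \geq 4$, $A \geq 1$, $0 < \eps \leq 1$, and $o$ is an interior point of $C$. The hypotheses of the first are unchanged when $o$ and $x$ are multiplied by the same scalar. So we may apply it with the centre of a unit ball containing $o$ in place of $o$, at the cost of a larger $A$.

\begin{lemma} \label{lem:flat}
Let $j \in \{1,2\}$. Let $X$ be the set of points $x$ such that $\eps o/A \leq x \leq Ao$ and such that $\norm{\cdot}_x \leq A \norm{\cdot}_o$ on some linear subspace of dimension $j+1$. Then
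$$
\cov(X) \ \lesssim \ \eps^{-(n-1-j)/2}.
$$
\end{lemma}

\begin{proof}
Since $\norm{w}_o \leq \norm{w}_x \norm{x}_o$, we have $\norm{x}_o \geq 1/A$. So $o^*(x) \approx 1$ by \eqref{equ:centroid}, and we may rescale $x$ to lie in $S := C \cap \{o^* = 1\}$. By John's theorem, the hyperplane $\{o^*=1\}$ has Euclidean coordinates centred at $o$ whose norm is $\approx \norm{\cdot}_o$. In these coordinates $S$ has diameter $\lesssim 1$.

The given subspace meets $\ker o^*$ in dimension at least $j$. Hence $x$ is the centre of a $j$-dimensional disc of radius $\approx 1$ whose points $x'$ all lie in $S$ and satisfy $x' \approx x$. The projection of this disc on some $j$ of the coordinates contains a disc of radius $\approx 1$. So, for a small constant $c>0$, one of these points $x'$ lies on an affine subspace $E$ obtained by giving $j$ coordinates values in $c\ZZ$. Only boundedly many such subspaces meet $S$.

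Let $e$ be the centroid of $S \cap E$. The centroid inequality in $S \cap E$ gives $x' \lesssim e$, and we also have $\eps e \lesssim \eps o \lesssim x'$. Thus $x'$ is within $\frac12\ln(1/\eps) + O(1)$ of $e$. The Hilbert metric of $S \cap E$ is the induced one, so Proposition~\ref{prop:growth} in dimension $n-j$ concludes.
\end{proof}

The second lemma concerns points lying over long boundary segments. The difficulty is that they may lie over an end of the segment.

\begin{lemma} \label{lem:segment}
Let $X$ be the set of points $\xi+\eps o$, where $\xi \in C$ and there exists $z \in C$ with
$$
\xi+z \in \partial C, \qquad \xi+z \leq Ao, \qquad \norm{a\xi+bz}_o \geq (|a|+|b|)/A \quad (a,b \in \RR).
$$
Then $\cov(X) \lesssim (1+\ln(1/\eps))\, \eps^{-(n-2)/2}$.
\end{lemma}

\begin{proof}
Let $x = \xi+\eps o$. We have $x^*(\xi) \leq 1$ and $x^*(o) \leq 1/\eps$, so \eqref{equ:centroid} gives $o^* \lesssim x^* \lesssim o^*/\eps$. Define $\delta \in [\eps,1]$, a linear form $\varphi$ and a point $y$ by
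$$
\delta := \eps \max\{1,\, x^*(z)/A\}, \qquad \varphi := (\eps/\delta)\,x^*, \qquad y^* := o^*+\varphi .
$$
It is enough to cover by $\lesssim \eps^{-(n-2)/2}$ balls the points $x$ for which $\delta$ lies in a given dyadic interval.

\step{First step}
From $o^* \leq y^* \lesssim o^*/\delta$ we get $\delta o \lesssim y \lesssim o$. Both $y^*(\xi)$ and $y^*(z)$ are at most $2A$, so $\xi, z \lesssim y$ by \eqref{equ:centroid}. Hence
$$
\norm{a\xi+bz}_y \lesssim |a|+|b| \lesssim \norm{a\xi+bz}_o .
$$
By Lemma~\ref{lem:flat}, the points $y$ are covered by $\lesssim \delta^{-(n-2)/2}$ unit balls. If $\delta = \eps$, then $y \approx x$ and we are done.

\step{Second step}
Suppose that $\delta > \eps$, so that $\varphi(z) = A$. We have $(\eps/\delta)\,y^* \lesssim \varphi \leq y^*$. Choose $\varphi_0 \in C^*$ with $\varphi_0(\xi+z) = 0$ and $\varphi_0(o) = 1$. Then $\varphi_0(x) = \eps$, so $\varphi_0 \lesssim \eps x^* = \delta\varphi$. Therefore every form $\chi = a\varphi + b\varphi_0/\delta$ satisfies $\norm{\chi}_\varphi \lesssim |a|+|b|$.

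On the other hand, $\norm{\chi}_{y^*} \geq |\chi(w)|/y^*(w)$ for all nonzero $w \in C$. Taking $w = z$ and then $w = \delta o$ gives
$$
\norm{\chi}_{y^*} \geq |a|/2 \qquad \text{and} \qquad \norm{\chi}_{y^*} \geq (|b|-|a|)/2 .
$$
So $\norm{\cdot}_\varphi \lesssim \norm{\cdot}_{y^*}$ on a plane, and Lemma~\ref{lem:flat} applies in $C^*$. When $y$ stays in a given unit ball, the forms $\varphi$ are thus covered by $\lesssim (\delta/\eps)^{(n-2)/2}$ unit balls. By duality so are the points $x$. Multiplying the two bounds gives the result.
\end{proof}

\section{Large entropy requires many vertices} \label{sec:upper}

In this section $n \geq 4$ and $\kappa := (n-1)(n-2)/n$.

\begin{theorem} \label{thm:upper}
Every convex body $K \subset \RR^n$ satisfies
$$
h(K) \ \leq \ \kappa + \frac2n \min\{v(K),f(K)\}.
$$
\end{theorem}

Since $\kappa + 2(n-1)/n = n-1$, this is the inequality announced in the introduction. It follows from a uniform estimate for polytopes.

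\begin{proposition} \label{prop:polytope}
If $P \subset \RR^n$ is a polytope with $N$ vertices and $o$ is an interior point, then for all $R>0$ we have
$$
\mu_P(B_P(o,R)) \ \lesssim \ (1+R)^5\, N^{2/n}\, e^{\kappa R}.
$$
\end{proposition}

To prove it, we follow a ray from $o$ to a boundary simplex and cut it into three parts. Along the first part the simplex looks like a point, and along the second the ray stays close to an edge. Along the third, two flat directions slow down the growth.

\begin{proof}[Proof of Proposition~\ref{prop:polytope}]
By Proposition~\ref{prop:growth}, it is enough to bound the covering number of the ball. Let $C$ be the cone over $P$, normalize the vertices $u$ by $o^*(u) = 1$, and triangulate the boundary without adding vertices. Every point of the ball is at bounded distance from a point
$$
x = \xi + \eps o, \qquad \xi \in \partial C, \quad o^*(\xi) = 1,
$$
where $\eps$ is a power of $2$ in $[e^{-2R}/2,\,1]$. Choose a simplex $\sigma$ containing $\xi$, with vertices $u_1,\dots,u_n$, and write $\xi = w_1+\dots+w_n$ with $w_i = t_iu_i$ and $t_i \in [0,1]$.

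\step{First step}
Let $\delta_1$ be the least power of $2$ in $[\eps,1]$ such that
\begin{equation} \label{equ:delta1}
u \leq (n+1)(u'+\delta_1 o) \qquad \text{for all vertices $u,u'$ of $\sigma$}.
\end{equation}
It exists by \eqref{equ:centroid}. Put $y := \xi+\delta_1 o$. Then $y \approx u+\delta_1 o$ for every vertex $u$ of $\sigma$.

Suppose that $\delta_1 > \eps$, and let $u,u'$ violate \eqref{equ:delta1} for $\delta_1/2$. Then $\norm{u-u'}_y > 1/(n+2)$, since otherwise we would have
$$
u \leq u' + \frac{y}{n+2} \leq 2u'+\delta_1 o .
$$
So one of $u,u'$, which we call $z$, satisfies $\norm{z-\xi}_y \gtrsim 1$. Applying $o^*$ shows that $|a+b| \leq 2\norm{a\xi+bz}_y$. As $a\xi+bz = (a+b)\xi+b(z-\xi)$ and $\norm{\xi}_y \leq 1$, we obtain
\begin{equation} \label{equ:long}
\xi+z \in \partial C, \qquad \xi+z \lesssim y, \qquad \norm{a\xi+bz}_y \gtrsim |a|+|b| .
\end{equation}

\step{Second step}
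Say that $\delta$ is \emph{planar} if there are $w,w'$ among the $w_i$ such that every $w_i$ is within $1/(2n)$ of the set $\{aw+bw' \mid |a|,|b| \leq 2\}$ for the norm $\norm{\cdot}_{\xi+\delta o}$. In that case, summing over $i$ gives $\xi \leq 2n(w+w') + \frac12(\xi+\delta o)$, and so
$$
\xi+\delta o \approx w+w'+\delta o .
$$

If $\delta$ is not planar, then three of the $w_i$ satisfy
\begin{equation} \label{equ:three}
\norm{aw+bw'+cw''}_{\xi+\delta o} \gtrsim |a|+|b|+|c| \qquad (a,b,c \in \RR).
\end{equation}
To see this, use a Euclidean norm between $\norm{\cdot}_{\xi+\delta o}$ and $\sqrt{n+1}$ times it. Among the $w_i$, take $w$ of greatest length, then $w'$ farthest from $\RR w$, then $w''$ farthest from the span of $w$ and $w'$. The orthogonal projection of each $w_i$ on this span is $aw+bw'$ with $|b| \leq 1$ and $|a| \leq 2$. So the last of the three maxima exceeds $1/(2n)$, and hence so do the other two. All the lengths being bounded, \eqref{equ:three} follows.

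Let $\delta_2$ be the least planar power of $2$ in $[\eps,\delta_1]$, or $\delta_1$ if there is none, and put $y' := \xi+\delta_2 o$. In both cases
\begin{equation} \label{equ:edge}
y' \approx tu+t'u'+\delta_2 o
\end{equation}
for some vertices $u,u'$ of $\sigma$ and some $t,t' \in [0,1]$.

If $\delta_2 > \eps$, then $\delta_2/2$ is not planar. Since $w_i \leq x$, inequality \eqref{equ:three} then shows that
\begin{equation} \label{equ:twoflat}
\norm{\cdot}_x \lesssim \norm{\cdot}_{y'} \quad \text{on a subspace of dimension $3$}.
\end{equation}

\step{Third step}
There are $\lesssim (1+R)^3$ possible triples $(\eps,\delta_1,\delta_2)$. Fix one, and put
$$
k_0 := \delta_1^{-1/2}, \qquad k_1 := (\delta_1/\delta_2)^{1/2}, \qquad k_2 := (\delta_2/\eps)^{1/2},
$$
so that $k_0k_1k_2 \lesssim e^R$.

Let $Y$ be a maximal $1$-separated family of points $y$. Since $\delta_1 o \leq y \lesssim o$, it has $\lesssim k_0^{n-1}$ elements. Attach each $x$ to some $y_0 \in Y$ within distance $1$ of its point $y$. Then $y \approx y_0$, because $o^*(y) = o^*(y_0)$.

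Let $N(y_0)$ be the number of vertices of the simplices $\sigma$ of the points attached to $y_0$. Each such vertex $u$ has $u+\delta_1 o \approx y_0$, so it is counted for boundedly many $y_0$. Thus
$$
\sum_{y_0 \in Y} N(y_0) \ \lesssim \ N .
$$

We cover the points $y'$ attached to $y_0$ in two ways. In \eqref{equ:edge} we may round $t$ and $t'$ to powers of $2$ in $[\delta_2,1]$, since $\delta_2 u \lesssim \delta_2 o$. So $\lesssim (1+R)^2 N(y_0)^2$ unit balls suffice. On the other hand, $y' \approx \xi+(\delta_2/\delta_1)\,y_0$. By \eqref{equ:long} and Lemma~\ref{lem:segment}, $\lesssim (1+R)\,k_1^{n-2}$ unit balls also suffice; this is obvious when $\delta_1 = \eps$. The geometric mean of the two bounds, with weights $1/n$ and $1-1/n$, is
$$
\lesssim \ (1+R)^2\, N(y_0)^{2/n}\, k_1^{\kappa}.
$$

Next, $(\eps/\delta_2)\,y' \leq x \leq y'$. By \eqref{equ:twoflat} and Lemma~\ref{lem:flat}, the points $x$ whose $y'$ lies in a given unit ball are covered by $\lesssim k_2^{n-3} \leq k_2^\kappa$ unit balls; this is obvious when $\delta_2 = \eps$. Finally, H\"older's inequality gives
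$$
\sum_{y_0 \in Y} N(y_0)^{2/n} \ \lesssim \ N^{2/n}\, |Y|^{1-2/n} \ \lesssim \ N^{2/n}\, k_0^\kappa .
$$
Each triple therefore needs $\lesssim (1+R)^2 N^{2/n} (k_0k_1k_2)^\kappa$ balls, which proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $K$ contain the Euclidean ball of radius $r$ about $0$, and put $\eps := re^{-2R}/4$. After a homothety, an optimal approximating polytope gives a polytope $P$ with $V_K(\eps)$ vertices such that $(1-e^{-2R}/2)K \subset P \subset K$. The definition of the metric then gives
$$
B_K(0,R) \subset (1-e^{-2R})K \subset (1-e^{-2R}/2)P \subset B_P(0,R+c),
$$
where $c$ depends only on $K$. By Propositions~\ref{prop:growth} and~\ref{prop:polytope},
$$
\mu_K(B_K(0,R)) \ \leq \ c'\,(1+R)^5\, V_K(\eps)^{2/n}\, e^{\kappa R}.
$$
Hence $h(K) \leq \kappa + 2v(K)/n$. The bound with $f(K)$ follows from \eqref{equ:basic}.
\end{proof}

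\section{Every admissible pair occurs} \label{sec:examples}

Let $p \geq 1$, $q := 2p+1$ and $n := q+1$. Fix $\alpha,\beta \geq 0$ with $\alpha/q+\beta \leq 1$, and put
$$
s := \alpha+p\beta, \qquad t := \alpha+2p\beta .
$$
Note that $s \leq t \leq q$.

\begin{theorem} \label{thm:examples}
There is a convex body $K \subset \RR^n$ such that
\begin{enumerate}
\item $v(K) = s$,
\item $f(K) \geq t$, and
\item $f(K) = h(K) = t$ if $p = 1$ or $\alpha/q+\beta = 1$.
\end{enumerate}
\end{theorem}

A simplex settles the case $s=0$ and a ball the case $s=q$, so we assume that $0<s<q$. The body will lie above the graph of a convex function, and we first describe the pieces of this graph.

\medskip

Let $W := [-2,2]^q$ and $L := 5q$. A \emph{tile} is a convex function $\phi$ on $W$ such that
$$
-2L \dist(z,\partial W) \ \leq \ \phi(z) \ \leq \ 0 .
$$
If $\phi$ is piecewise affine, its \emph{polytope} is the region between its graph and $W \times \{0\}$. The \emph{defect} of a function $\phi$ at $z,z'$ is $\phi(z)+\phi(z')-2\phi(\frac{z+z'}2)$. A set is \emph{$\eta$-scattered} for $\phi$ if the defect is at least $\eta$ at any two of its points.

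\begin{lemma} \label{lem:tile}
Let $k \geq 1$ be an integer and let $\lambda, \eta_0 \in (0,1]$. There are piecewise affine tiles $\phi_k$ and $\phi$ with the following properties, the constants depending only on $p$.
\begin{enumerate}
\item The polytope of $\phi_k$ has $\lesssim k^p$ vertices, and $|\phi-\phi_k| \lesssim \lambda k^{-2}$.
\item For each $\eta \in [\eta_0,1]$, there is an $\eta$-scattered set for $\phi$ with $\gtrsim \nu(\eta)$ points, where
$$
\nu(\eta) := \begin{cases}
\min\{\eta^{-p},\,k^{2p}\} & \text{if } \eta \geq \lambda k^{-2},\\
k^{2p}\,(\lambda k^{-2}/\eta)^{q/2} & \text{if } \eta \leq \lambda k^{-2}.
\end{cases}
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Write the points of $W$ as $(x,y,\tau) \in \RR^p \times \RR^p \times \RR$. Let $\phi_\infty$ be the largest convex function on $W$ which is nonpositive and satisfies
$$
\phi_\infty(a,0,0) \leq |a|^2-L, \qquad \phi_\infty(0,b,1) \leq |b|^2-L \qquad (a,b \in [-1,1]^p).
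$$
Define $\phi_k$ in the same way, using only the $a,b$ in $k^{-1}\ZZ^p$. Let $\psi$ be the largest nonpositive convex function that is at most $|z|^2-L$ on $[-1,1]^q$. All three are at least $-L\dist(\cdot,\partial W)$, since this convex function satisfies the constraints. The polytope of $\phi_k$ has $\lesssim k^p$ vertices, and interpolation on the grid gives $0 \leq \phi_k-\phi_\infty \leq p/(4k^2)$.

For $a,b \in [-1,1]^p$, the affine function
$$
2\langle a,x\rangle+2\langle b,y\rangle-(1-\tau)|a|^2-\tau|b|^2-L
$$
satisfies the constraints defining $\phi_\infty$. So for $\tau \in [0,1]$ and $z(a,b,\tau) := ((1-\tau)a,\tau b,\tau)$ we have
$$
\phi_\infty(z(a,b,\tau)) = (1-\tau)|a|^2+\tau|b|^2-L .
$$
For $\tau,\tau' \in [\frac13,\frac23]$, the defect of $\phi_\infty$ at $z(a,b,\tau)$ and $z(a',b',\tau')$ is therefore
$$
\frac{(1-\tau)(1-\tau')}{2-\tau-\tau'}\,|a-a'|^2+\frac{\tau\tau'}{\tau+\tau'}\,|b-b'|^2
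\ \geq \ \frac{|a-a'|^2+|b-b'|^2}{6}.
$$
Tangent planes show similarly that $\psi = |z|^2-L$ on $[-1,1]^q$. So the defect of $\psi$ at the same two points is at least $(\tau-\tau')^2/2$.

Now consider the tile
$$
\tilde\phi := (1-\lambda)\,\phi_k+\lambda\,(\phi_\infty+k^{-2}\psi).
$$
It satisfies $|\tilde\phi-\phi_k| \lesssim \lambda k^{-2}$ and $|\tilde\phi-\phi_\infty| \lesssim k^{-2}$. Let $c$ be a large constant.

If $\eta \geq \lambda k^{-2}$, take $\tau = 1/2$ and let $(a,b)$ run over a grid of mesh $c\max\{\sqrt\eta,1/k\}$. Comparison with $\phi_\infty$ shows that the resulting set is $2\eta$-scattered for $\tilde\phi$.

If $\eta \leq \lambda k^{-2}$, let $(a,b)$ run over a grid of mesh $c\sqrt{\eta/\lambda}$, and $\tau$ over a grid of mesh $ck\sqrt{\eta/\lambda}$ in $[\frac13,\frac23]$. The defect of $\tilde\phi$ is at least $\lambda$ times that of $\phi_\infty+k^{-2}\psi$, so this set is $2\eta$-scattered too.

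In both cases the set has $\gtrsim \nu(\eta)$ points. Finally, the lower convex hull of the graph of $\tilde\phi$ over a fine grid of $W$ gives a piecewise affine tile $\phi$ with $0 \leq \phi-\tilde\phi \leq \min\{\eta_0/2,\lambda k^{-2}\}$. It has the required properties.
\end{proof}

We now choose numbers $R_j$ inductively, starting from $R_0 := 1$. Given $R_j$ with $j \geq 1$, set
$$
r_j := \tfrac12 e^{-R_{j-1}}, \quad
m_j := \lceil e^{\alpha R_j/q} \rceil, \quad
k_j := \lceil e^{\beta R_j} \rceil, \quad
\lambda_j := e^{-2(1-\beta-\alpha/q)R_j}.
$$
Divide $I_j := [r_j,2r_j]$ into $m_j$ intervals of length $\rho_j := r_j/m_j$. Let $\phi^{(j)}$ be the tile $\phi$ of Lemma~\ref{lem:tile} for $k_j$, $\lambda_j$ and $\eta_0 := e^{-2(j+1)R_j}$. We require that
\begin{equation} \label{equ:lacunary}
R_j \geq j^2R_{j-1}+1 \qquad \text{and} \qquad e^{R_j/j} \geq \sum_{i<j} m_i^q\,\Phi_i ,
\end{equation}
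where $\Phi_i$ is the number of maximal flags of the polytope of $\phi^{(i)}$.

Put $\gamma := q/s-1 > 0$. Call \emph{nodes} the numbers $-2$, $0$, $2$, the numbers $-i^{-\gamma}$ for $i \geq 1$, and the division points of all the $I_j$, endpoints included. Let $g$ be the function on $[-2,2]$ that equals $u^2$ at each node $u$ and is affine between consecutive nodes. Its graph is an infinite polygon inscribed in a parabola. The nodes cut $W$ into boxes, and $G(z) := g(z_1)+\dots+g(z_q)$ is affine on each box.

On each of the $m_j^q$ cubes $Q$ that make up $I_j^q$, with centre $z_Q$, we add to $G$ the \emph{bump}
$$
\frac{\rho_j^2}{32L}\;\phi^{(j)}\Big(\frac{4(z-z_Q)}{\rho_j}\Big),
$$
which lies between $-\frac14\rho_j\dist(z,\partial Q)$ and $0$. Let $H$ be the resulting function and
$$
K := \{ (z,w) \in W \times \RR \mid H(z) \leq w \leq 4q+1 \}.
$$
The invariants $v$, $f$, $h$ do not depend on the choice of an interior origin.

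Between consecutive nodes $a<b$ we have $g(u)-u^2 = (u-a)(b-u)$. It follows that
\begin{equation} \label{equ:paraboloid}
H(z) \geq |z|^2 \ \text{ on } W, \qquad H(z)-|z|^2 \lesssim \rho_j^2 \ \text{ on } I_j^q .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]~

\step{First step: approximation at the scale $R_j$}
Put $i_0 := \lceil e^{sR_j/q} \rceil$, so that $i_0^{-\gamma-1} \leq e^{-R_j}$. Define a function $H_j$ by making three changes in the construction.
\begin{itemize}
\item Remove the nodes in $(0,2r_{j+1})$ and the bumps of the clusters $I_i^q$ with $i>j$.
\item Replace the nodes in $[-i_0^{-\gamma},0]$ by those of a division into $i_0$ equal intervals.
\item In the cluster $I_j^q$, use the tile $\phi_{k_j}$ in place of $\phi^{(j)}$.
\end{itemize}
All the intervals involved in the first two changes have length $\lesssim e^{-R_j}$. Moreover $\rho_j^2\lambda_jk_j^{-2} \leq e^{-2R_j}$. Hence $|H-H_j| \lesssim e^{-2R_j}$.

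The function $H_j$ is convex on each of its finitely many boxes. Across a face of a cube of side $\rho$ that carries a bump, the normal slope of the unperturbed function jumps by at least $\rho$. The bumps on the two sides reduce this jump by at most $\rho/2$. So the slope of $H_j$ increases strictly whenever a line crosses the interior of a face transversally. Thus $H_j$ is convex, and so is its uniform limit $H$.

Let $P_j$ be the polytope defined like $K$, with $H_j$ in place of $H$. It is within distance $\lesssim e^{-2R_j}$ of $K$. By \eqref{equ:lacunary} and $\alpha \leq s$, there are at most $e^{(s+o(1))R_j}$ boxes, and the bumps of the earlier clusters have at most $e^{o(R_j)}$ vertices and flags. The bumps in $I_j^q$ have $\lesssim m_j^qk_j^p \lesssim e^{sR_j}$ vertices in all. Therefore $v(K) \leq s$.

Suppose now that $p=1$. The number of flags of $P_j$ is the sum of the numbers of flags of its facets. The top facet, the side facets and the facets over boxes without a bump contribute at most a constant times the number of boxes. By Proposition~\ref{prop:flags}, each bump in $I_j^3$ contributes $\lesssim k_j^2$. The total is at most $e^{(t+o(1))R_j}$, so that
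\begin{equation} \label{equ:hupper}
h(K) \leq t \qquad \text{when } p=1 .
\end{equation}

\step{Second step: vertices are needed at every scale}
Let $\eps = e^{-2R}$ and let $P$ be a polytope within distance $\eps$ of $K$. If all the coordinates of $z$ are negative nodes, then $(z,|z|^2) \in K$. The affine function
$$
\ell(z',w) := w-2\langle z,z'\rangle+|z|^2
$$
vanishes at this point, so it is $\lesssim \eps$ at some vertex of $P$. By \eqref{equ:paraboloid}, $\ell(z',w) \geq |z'-z|^2$ on $K$. Hence this vertex lies over a point at distance $\lesssim e^{-R}$ from $z$.

If $c>0$ is small, the nodes $-i^{-\gamma}$ with $i \leq c\,e^{sR/q}$ are separated by a large multiple of $e^{-R}$. The corresponding points $z$ then give distinct vertices. So $V_K(e^{-2R}) \gtrsim e^{sR}$, which completes the proof of Point~1.

\step{Third step: facets are needed at every scale}
We first check that an $\eta$-scattered set for $H$ of $M$ points in $[0,1]^q$, with $\eta \leq 1$, gives
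\begin{equation} \label{equ:facets}
F_K(\eps) \geq M \qquad \text{for } \eps \leq c\eta,
\end{equation}
where $c>0$ is a small constant. Lift the points to the graph of $H$. Since $H$ is Lipschitz near $[0,1]^q$, the midpoint of any two lifts is the centre of a ball of radius $3\eps$ contained in $K$. Move each lift by $2\eps$ along an outer normal of $K$. If $P$ is within distance $\eps$ of $K$, the moved points lie outside $P$ and their midpoints lie in $P$. So no facet of $P$ cuts off two of them, and \eqref{equ:facets} follows.

We claim that for $0 \leq T \leq (j+1)R_j$, the cube $I_j^q$ contains a set of $\gtrsim e^{tT}$ points which is $\eta$-scattered for $H$ with $\eta \approx r_j^2e^{-2T}$.

By \eqref{equ:paraboloid}, the defect of $H$ at $z,z' \in I_j^q$ is at least $\frac12|z-z'|^2-O(\rho_j^2)$. If $T \leq \alpha R_j/q$, then $r_je^{-T} \geq \rho_j$. In this case we take a grid whose mesh is a large multiple of $r_je^{-T}$. It has $\gtrsim e^{qT}$ points.

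If $T > \alpha R_j/q$, select $\gtrsim m_j^q$ cubes $Q$ separated by a large multiple of $\rho_j$. Points in different selected cubes have defect at least $\rho_j^2$. In each of these cubes, place a copy of the set given by Lemma~\ref{lem:tile} for $\eta' := e^{-2(T-\alpha R_j/q)}$. All the defects are then $\gtrsim \rho_j^2\eta' \approx r_j^2e^{-2T}$, and there are $\gtrsim m_j^q\,\nu(\eta')$ points.

In both cases the number of points is $\gtrsim e^{\Theta(T)}$. Here $\Theta$ is the piecewise affine function through
$$
(0,0), \qquad \Big(\frac{\alpha R_j}{q},\,\alpha R_j\Big), \qquad
\Big(\big(\tfrac\alpha q+\beta\big)R_j,\,tR_j\Big), \qquad (R_j,\,tR_j),
$$
continued with slope $q$ for $T \geq R_j$. Since $t \leq q$ and $\alpha/q+\beta \leq 1$, we have $\Theta(T) \geq tT$ at these four points, and hence everywhere. This proves the claim.

Every large $R$ lies in one of the intervals $[jR_{j-1},(j+1)R_j]$. Apply the claim and \eqref{equ:facets} with $T = R-R_{j-1}-c'$, where $c'$ is a large constant. We get
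$$
F_K(e^{-2R}) \ \gtrsim \ e^{t(1-1/j)R},
$$
which proves Point~2.

\step{Fourth step}
We have $t \leq f(K) \leq h(K)$. If $p=1$, then \eqref{equ:hupper} gives equality. If $\alpha/q+\beta=1$, then $q-t = \beta$ and $q-s = (p+1)\beta = n\beta/2$. Theorem~\ref{thm:upper} then gives $h(K) \leq t$. This proves Point~3.
\end{proof}

\begin{remark*}
The case $\alpha/q+\beta=1$ shows that, for even $n$, equality holds in Theorem~\ref{thm:upper} for every value of $v$ in $[n/2-1,\,n-1]$.
\end{remark*}

\begin{proof}[Proof of the Main Theorem]
For $n=4$, relations \eqref{equ:basic} and Theorem~\ref{thm:upper} place both $(v,h)$ and $(f,h)$ in the triangle. Since $f \leq h$ and $v \leq h$, they also place $(v,f)$ in the quadrilateral.

Conversely, take $p=1$ in Theorem~\ref{thm:examples}. The map $(\alpha,\beta) \mapsto (s,t)$ sends $(0,0)$, $(0,1)$, $(3,0)$ to $(0,0)$, $(1,2)$, $(3,3)$. So each point $(s,t)$ of the triangle comes from a body $K$ with $(v,f,h) = (s,t,t)$. By \eqref{equ:basic}, its polar has $(v,f,h) = (t,s,t)$. The quadrilateral is the union of the triangle and its reflection in the diagonal, so both assertions follow.
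\end{proof}

\end{document}
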